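# An effective-mass bound on the roton spectrum of Bose liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact upper bounds on the excitation spectrum of a Bose liquid. They hold for any interaction and include the backflow to all orders, through the effective mass $m^*$ of a tagged atom. At density $n$, the Landau critical velocity cannot exceed $8.1\,\hbar n^{1/3}/m^*$. The roton energy obeys $\Delta(1-5\Delta/m^*c^2)\le\hbar^2k_0^2/2m^*$, where $c$ is the phonon velocity and $k_0\simeq7.24\,n^{1/3}$. An explicit example shows that the right-hand side cannot be lowered by more than 5.2%. Gov and Akkermans proposed that the roton lies a fixed factor two below the Feynman value. Our bounds replace that factor by a proven dependence on $m/m^*$. We compare them with the data for $^4$He and with the best sum-rule bounds.

## I. Introduction

This paper asks how much can be proved about the roton energy of a Bose liquid when the interaction is strong. The usual starting point is the variational bound of Feynman [1],

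$$E(k)\le\frac{\hbar^2k^2}{2mS(k)},\tag{1}$$

where $S(k)$ is the static structure factor. For $^4$He it puts the roton at 17.5 K, while the measured value is 8.6 K. Feynman and Cohen [2] traced most of the difference to the backflow around a moving atom. Later phenomenological theories describe this backflow by an effective mass [3].

Gov and Akkermans [4] coupled the Feynman phonons to postulated localized modes. Within a dipolar approximation they obtained $E(k)=\hbar^2k^2/4mS(k)$, half of (1), which fits the data near the roton. In a separate discussion of the condensate, they recalled that path integral calculations [5] give a tagged atom the mass $m^*\simeq2m$. Their factor two is not derived from the atomic Hamiltonian, and it is not related to $m^*$.

Dynamic many-body theory now describes the measured dispersion curve well [6,7], but it is approximate and gives no bound. The best bounds we know of are those of Boronat *et al.* [8], which use several moments of the dynamic structure factor. They give 11.8 K and 10.8 K. The moments must be computed at each wave vector for a specified potential. Mathematical results on the spectrum [9], and the recent proof of condensation for hard spheres [10], concern weakly coupled or dilute gases.

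Here we show that the effective mass alone constrains the spectrum, whatever the interaction. Let $E(k)$ be the lowest excitation energy at momentum $\hbar k$. Our first result is that there is always a wave vector such that

$$0<|k|<28\,n^{1/3},\qquad \frac{E(k)}{\hbar|k|}<8.1\,\frac{\hbar n^{1/3}}{m^*}.\tag{2}$$

For the second, let $c$ and $\Delta$ be any positive numbers for which

$$E(k)\ge\min(\hbar c|k|,\Delta)\quad\text{for all }k.\tag{3}$$

For a spectrum of the Landau shape, $c$ is the phonon velocity and $\Delta$ the roton energy. We prove that

$$\Delta\left(1-\frac{5\Delta}{m^*c^2}\right)\le\Delta_0\equiv\frac{\hbar^2k_0^2}{2m^*},\qquad k_0=\frac{z}{r_s}.\tag{4}$$

Here $4\pi nr_s^3/3=1$, and $z=4.4934$ is the first positive root of $\tan z=z$. Both results hold for every particle number $N\geq2$, with the same constants. To our knowledge they are the first exact bounds on the collective spectrum in terms of $m^*$.

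These are upper bounds, and they do not give the dispersion curve. They gain most when $m^*/m$ is large. For $^4$He at saturated vapor pressure they do not improve on the numbers of Ref. [8].

Section II defines the effective mass, and Section III introduces the trial states. Section IV bounds the roton energy up to a phonon correction. Section V controls this correction and proves (2) and (4). Section VI tests the bounds on solvable models and on $^4$He, and Section VII concludes.

## II. The effective mass description

Consider $N\ge2$ bosons with coordinates $X=(x_1,\dots,x_N)$ in a periodic cube of volume $V=N/n$. The Hamiltonian is

$$H=-\frac{\hbar^2}{2m}\nabla^2+U(X),$$

where $\nabla$ acts on all $3N$ coordinates. The potential is real, bounded below, symmetric in the atoms and invariant under common translations. Hard cores and many-body forces are allowed.

The energy of a state is not raised by taking its modulus, or its root mean square over translations. There is therefore a normalized, translation invariant Bose ground state $\psi\ge0$. We write $E_0$ for its energy and $\langle\cdots\rangle$ for averages with weight $\psi^2$.

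We define $E_0+E(k)$ as the lowest energy among all Bose states of total momentum $\hbar k$. Let $f$ be a symmetric Lipschitz function that is multiplied by $e^{ik\cdot a}$ when all atoms are translated by $a$. The variational principle applied to $f\psi$ gives

$$E(k)\langle|f|^2\rangle\le\frac{\hbar^2}{2m}\langle|\nabla f|^2\rangle.\tag{5}$$

The choice $f=\sum_je^{ik\cdot x_j}$ gives (1).

Now tag atom 1 and add $\hbar q$ to its momentum operator, which amounts to twisting its boundary condition. For a smooth periodic vector function $\chi(X)$, the state $e^{iq\cdot\chi}\psi$ has the energy

$$E_0+\frac{\hbar^2}{2m}\langle|\nabla(q\cdot y_1)|^2\rangle,\qquad y_1=x_1+\chi(X).$$

The function $\chi$ is the backflow, and it may depend on all the atoms in any way. Averaged over the direction of $q$, the added energy is $Dq^2$. Its minimum defines the effective mass:

$$D=\frac{\hbar^2}{6m}\sum_{\alpha=1}^3\langle|\nabla y_1^\alpha|^2\rangle,\qquad\frac{\hbar^2}{2m^*}=\inf_\chi D.\tag{6}$$

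This is the variational form of second order perturbation theory in $q$. It parallels Leggett's principle for the superfluid fraction [11], and the optimal $y_1$ is the harmonic coordinate of diffusion theory [12]. The same $m^*$ fixes the mean square displacement $3\hbar t/m^*$ of the tagged atom at large imaginary time $t$. Only the definition (6) is used below.

The functional $D$ is convex in $\chi$, and $\psi^2$ is invariant under translations and permutations. By averaging, we may therefore take $\chi$ translation invariant and symmetric in the atoms $2,\dots,N$. Then $\sum_l\nabla_ly_1^\alpha$ is a unit vector, so $m^*\le Nm$. The choice $\chi=0$ gives $m^*\ge m$.

Exchanging atoms 1 and $j$ in $y_1$ defines the dressed position $y_j$. A permutation of the atoms permutes the $y_j$, and a translation of the atoms translates them. From now on $\chi$ is fixed, and we take the infimum at the end.

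## III. Localized trial states

The Feynman–Cohen choice would be $f=\sum_je^{ik\cdot y_j}$. Its energy contains interference terms between different atoms, which have no definite sign and are not determined by $m^*$. We avoid them by adding localized wave packets in quadrature.

Let $u\ge0$ be a periodic Lipschitz function of one position, with the symmetry of the cube. For each point $r$ of the box, put

$$F(r;X)=\Big[\sum_ju(y_j-r)^2\Big]^{1/2}=\sum_kF_k(X)\,e^{-ik\cdot r}.\tag{7}$$

Each $F_k$ is symmetric and carries momentum $\hbar k$, so (5) applies to it. We write $\partial$ for the gradient in $r$. An overbar denotes the average over $r$ together with $\langle\cdots\rangle$.

As in the Hoffmann-Ostenhof inequality [13], the Schwarz inequality gives

$$|\nabla F|^2\le\sum_j\Big|\sum_\alpha(\partial_\alpha u)(y_j-r)\,\nabla y_j^\alpha\Big|^2.\tag{8}$$

We average this over $r$ at fixed $X$. By cubic symmetry, $\int\partial_\alpha u\,\partial_\beta u=\frac13\delta_{\alpha\beta}\int|\partial u|^2$. The remaining average over $X$ is exactly the one in (6). Summing (5) over $k$ with Parseval's identity, we obtain

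$$\sum_kE(k)\,\langle|F_k|^2\rangle\le nD\int|\partial u|^2\,d^3r.\tag{9}$$

The right-hand side is the kinetic energy of independent wave packets of mass $\hbar^2/2D$. The interaction enters only through $D$. It remains to show that $F$ has enough weight at large $k$.

## IV. The roton energy

Let $j_0(x)=\sin x/x$, whose first minimum is at $x=z$. We choose

$$u(r)=1+\frac{j_0(k_0|r|)}{|j_0(z)|}\quad\text{for }|r|<r_s,\tag{10}$$

and $u=0$ elsewhere in the box. The ball fits in the box because $N\ge2$. This Bessel profile is familiar from Levenshtein's bound on sphere packings [14].

The function $j_0(k_0|r|)$ is a Neumann eigenfunction of the ball. Over the ball, whose volume is $1/n$, its mean is zero and its mean square is $\frac32j_0(z)^2$. Also $1/|j_0(z)|=\sqrt{1+z^2}<4.61$. Hence

$$n\!\int\! u=1,\qquad n\!\int\! u^2=\frac52,\qquad n\!\int\!|\partial u|^2=\frac32k_0^2,\qquad0\le u\le5.61.\tag{11}$$

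Assume (3), and put

$$\sqrt\tau=1.55\,\hbar c/\Delta.\tag{12}$$

The maximum of $(1-e^{-x^2})/x$ for $x>0$ is $0.638$, which is less than $1/1.55$. Therefore $E(k)\ge\Delta(1-e^{-\tau k^2})$ for all $k$.

Let $G_s$ be the periodized, normalized Gaussian of variance $s$ in each direction. Let $\widetilde F=G_\tau*F$, the convolution being taken in $r$. Since $\overline{F^2}=5/2$, Eq. (9) becomes

$$\Delta\Big(\frac52-\overline{\widetilde F^{\,2}}\Big)\le\frac32Dk_0^2.\tag{13}$$

To bound $\widetilde F$, we compare $F$ with the linear sum $Y=\sum_ju(y_j-r)$. Because $u\ge0$, we have $F\le Y$ and $F^2\le5.61\,Y$. We smooth both inequalities and use $\widetilde F^{\,2}\le G_\tau*F^2$. This gives

$$\widetilde F^{\,2}\le\min(Z^2,\,5.61\,Z),\qquad Z=G_\tau*Y,\qquad\overline Z=1.\tag{14}$$

The Fourier transform of $u$ is at most $1/n$ in modulus, so

$$\overline{Z^2}\le1+\frac1N\sum_{k\ne0}e^{-\tau k^2}S_y(k),\qquad S_y(k)=\frac1N\Big\langle\Big|\sum_je^{ik\cdot y_j}\Big|^2\Big\rangle.$$

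Inserting this into (13), we find

$$\Delta\,(1-w)\le Dk_0^2,\qquad w=\frac2{3N}\sum_{k\ne0}e^{-\tau k^2}S_y(k).\tag{15}$$

This inequality is exact for every $\chi$. The correction $w$ involves the structure factor of the dressed positions, weighted towards the phonon range $|k|\lesssim\Delta/\hbar c$.

## V. Long wavelength fluctuations

A large $w$ would mean that the dressed positions form clusters. We now show that clustering is itself limited by (9), applied at all length scales.

### A. Entropy of the smoothed density

Take $u=(G_s/n)^{1/2}$ in (7). Then $F=\sqrt{\rho_s}$, where

$$\rho_s(r)=\frac1n\sum_jG_s(y_j-r),\qquad\overline{\rho_s}=1.$$

Write $\sigma_s(k)=\langle|F_k|^2\rangle$ for this choice. For a Gaussian $g_s$ on all of space, $\int|\partial\sqrt{g_s}|^2=3/4s$. By the Schwarz inequality used in (8), summing over periodic images or over atoms cannot increase this integral per atom. Together with (9), this gives

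$$\sum_kE(k)\sigma_s(k)\le\frac{3D}{4s},\qquad I(s)\equiv4\sum_kk^2\sigma_s(k)\le\frac3s.\tag{16}$$

We measure clustering by the entropy $h(s)=\overline{\rho_s\ln\rho_s}$, which tends to zero as $s\to\infty$. The density obeys the heat equation $d\rho_s/ds=\frac12\partial^2\rho_s$, and $I=\overline{|\partial\rho_s|^2/\rho_s}$ is its Fisher information. The standard identities for the heat flow [15] read

$$h(s)=\frac12\int_s^\infty I(t)\,dt,\qquad I'(s)=-\overline{\rho_s\sum_{\alpha\beta}(\partial_\alpha\partial_\beta\ln\rho_s)^2}.\tag{17}$$

We also need an inequality of Jüngel and Matthes [16]. For a smooth positive periodic function $F$ in three dimensions,

$$\int(\partial^2F)^2\le\frac{15}{11}\int F^2\sum_{\alpha\beta}(\partial_\alpha\partial_\beta\ln F)^2.\tag{18}$$

To check it, let $b=\partial\ln F$, let $M$ be the Hessian of $\ln F$, and let $T=\operatorname{tr}M$. A subscript $0$ denotes the traceless part of a matrix. Expanding both sides verifies the identity

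$$15|M|^2-11(T+b^2)^2=6\left|M_0-\tfrac12(b\otimes b)_0\right|^2+F^{-2}\,\partial\cdot\left\{F^2\left[9(Mb-Tb)-6b^2b\right]\right\}.$$

Multiplying by $F^2$ and integrating gives (18), since $\partial^2F=F(T+b^2)$. For $F=\sqrt{\rho_s}$, Eqs. (17) and (18) give

$$\sum_kk^4\sigma_s(k)\le-\frac{15}{44}\,I'(s).\tag{19}$$

Put $\beta=22s/135$, and suppose that $A(s)\geq 0$ satisfies

$$k^2\le A(s)E(k)+\beta k^4\quad\text{for all }k.\tag{20}$$

We multiply (20) by $4\sigma_s(k)$ and sum over $k$. With (16) and (19), the result is $I\le3DA/s-\frac29sI'$. Equivalently,

$$\frac d{ds}\left(s^{9/2}I\right)\le\frac{27}2\,D\,A(s)\,s^{5/2}.\tag{21}$$

Condition (20) is automatic when $k^2\ge1/\beta$. For smaller $k$, we maximize $|k|-\beta|k|^3$ or $k^2-\beta k^4$. This shows that (20) holds with

$$A=\frac\lambda{\hbar v\sqrt s}\ \text{ wherever }E(k)\ge\hbar v|k|,\qquad A=\frac{135}{88\,\Delta s}\ \text{ wherever }E(k)\ge\Delta,\tag{22}$$

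where $\lambda=\sqrt{10/11}$.

### B. Critical velocity

Suppose that

$$E(k)\ge\hbar v|k|\quad\text{for }0<|k|<\sqrt3\,\hbar v/D,\tag{23}$$

and put $\sqrt{s_1}=3\lambda D/2\hbar v$. For $s\ge s_1$ we have $1/\beta\le3(\hbar v/D)^2$, so the first choice in (22) is allowed. The right-hand side of (21) then equals $9\sqrt{s_1}\,s^2$.

We integrate from $s_1$, where $I(s_1)\le3/s_1$ by (16). This gives $I(s)\le3\sqrt{s_1}\,s^{-3/2}$ for $s\ge s_1$. By (17),

$$h(s_1)\le3.\tag{24}$$

On the other hand, the discreteness of the atoms bounds $h$ from below. Unfolding the periodic images, we have

$$h(s)=\frac1N\sum_j\Big\langle\int_{\mathbb R^3}g_s(y_j-r)\ln\rho_s(r)\,d^3r\Big\rangle.$$

In the $j$th term we use $\rho_s(r)\ge g_s(y_j-r)/n$, which gives

$$h(s)\ge-\ln\left[n(2\pi es)^{3/2}\right].\tag{25}$$

Together, (24) and (25) require $n^{1/3}\sqrt{s_1}\ge1/(e\sqrt{2\pi e})$. That is,

$$\hbar v\le\frac32\lambda e\sqrt{2\pi e}\,Dn^{1/3}<16.1\,Dn^{1/3}.$$

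So (23) fails for $\hbar v=16.1\,Dn^{1/3}$. Choosing $\chi$ with $D\le1.005\,\hbar^2/2m^*$, and noting that $16.1\sqrt3<28$, we obtain (2).

The restriction on $k$ in (2) matters. In a periodic box the Landau ratio is always small at macroscopic momenta, where the whole liquid can be boosted [17]. The wave vector in (2) stays bounded in the thermodynamic limit.

### C. Phonon correction to the roton energy

We return to the hypothesis (3) and to the function $Z$ of (14). For $Z\ge0$,

$$\min(Z^2,\,5.61\,Z)\le2Z-1+4.2\,\phi(Z),\qquad\phi(Z)=Z\ln Z-Z+1.\tag{26}$$

Indeed, the ratio

$$\frac{\phi(Z)}{(Z-1)^2}=\int_0^1\frac{(1-t)\,dt}{1+t(Z-1)}$$

decreases with $Z$, and at $Z=5.61$ it is still larger than $1/4.2$. This proves (26) up to that point. Beyond it, the right-hand side has slope $2+4.2\ln Z>5.61$.

Now $Z$ is an average of translates of $\rho_\tau$, with the probability density $nu$. Since $\phi$ is convex, $\overline{\phi(Z)}\le h(\tau)$. Hence $\overline{\widetilde F^{\,2}}\le1+4.2\,h(\tau)$, and (13) gives

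$$\Delta\left[1-2.8\,h(\tau)\right]\le Dk_0^2.\tag{27}$$

To bound $h(\tau)$, take for $A$ the larger of the two values in (22), with $v=c$. Let $s\ge\tau$ and $t\le s$. By (12), $1/\Delta\le\sqrt s/(1.55\,\hbar c)$, so that

$$tA(t)\le\frac{\sqrt s}{\hbar c}\max\left(\lambda,\frac{135}{88\times1.55}\right)\le0.99\,\frac{\sqrt s}{\hbar c}.$$

We integrate (21) from $0$ to $s$. The lower limit does not contribute, by (16). We find

$$I(s)\le5.346\,\frac D{\hbar c}\,s^{-3/2}\quad(s\ge\tau),\qquad h(\tau)\le3.45\,\frac{D\Delta}{(\hbar c)^2}.\tag{28}$$

Inserting this into (27) and letting $D\to\hbar^2/2m^*$ proves (4), with 4.83 in place of 5.

If (3) holds for one value of $\Delta$, it holds for every smaller value. So $\Delta$ cannot lie above the smaller root of the quadratic in (4), when that quadratic has two real roots. Thus, whenever $m^*c^2>20\Delta_0$,

$$\Delta\le\frac{2\Delta_0}{1+\sqrt{1-20\Delta_0/m^*c^2}}.\tag{29}$$

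When $m^*c^2\gg\Delta_0$, this reduces to $\Delta\le\Delta_0$.

## VI. Comparison with solvable models and with $^4$He

### A. Rigid solids

The following model shows how much room is left in the constants. Fix $N$ distinct sites $a_j$. Let $U=0$ when, for some ordering of the atoms,

$$x_j=a_j+R+\xi_j,\qquad\sum_j\xi_j=0,\qquad\sum_j|\xi_j|^2<\delta^2,$$

and let $U=\infty$ otherwise. This potential belongs to the class of Section II.

For small $\delta$, the center of mass $R$ separates from the $\xi_j$, and every internal excitation costs an energy of order $\delta^{-2}$. The remaining states are plane waves $e^{ik\cdot R}$ times the internal ground state, with energy $\hbar^2k^2/2Nm$. Bose symmetry allows such a state exactly when $e^{ik\cdot a}=1$ for every translation $a$ that preserves the set of sites. The choice $\chi=-\xi_1$ gives $y_1=a_1+R$, so that $m^*=Nm$.

Take the sites on a bcc lattice. The smallest allowed nonzero wave vector has length

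$$K=2^{7/6}\pi\,n^{1/3}=0.974\,k_0.$$

For small $\delta$, condition (3) holds with $c$ as large as we wish and with

$$\Delta=\frac{\hbar^2K^2}{2m^*}=0.948\,\Delta_0.\tag{30}$$

No bound valid for all interactions can therefore lower the coefficient of $\Delta_0$ in (4) by more than 5.2%. The same model shows that the constant 8.1 in (2) cannot be brought below 3.5. In particular, the power of $m^*$ in both bounds is optimal.

Now take independent, uniformly distributed sites. In the window $|k|<28\,n^{1/3}$, and for small $\delta$, the exact spectrum is $\hbar^2k^2/2Nm$. The window contains of order $N$ wave vectors, and Hoeffding's inequality gives $S(k)=O(\ln N)$ for all of them with high probability. In this window, (2) improves on the critical velocity allowed by (1) by a factor of order $N^{2/3}/\ln N$ or more. The example also shows that no fixed ratio between the exact and Feynman energies can hold for all interactions.

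### B. Superfluid $^4$He

At saturated vapor pressure, $n=0.02184\ \text{Å}^{-3}$ and $c=238$ m/s [7]. We take the approximate value $m^*=2m$ from Ref. [5], as quoted in Ref. [4]. Then

$$k_0=2.02\ \text{Å}^{-1},\qquad\Delta_0=12.4\ \text{K}.$$

The measured roton lies at $1.92\ \text{Å}^{-1}$ and 8.6 K. Apart from the bare mass, the only inputs to these two numbers are $n$ and $m^*$.

The estimate (28) is too crude to certify 12.4 K for helium. Here $m^*c^2=55$ K, so (29) does not apply. The bound (2) gives 180 m/s. This proves that the spectrum must fall below the sound line, but it is well above the measured Landau ratio of about 60 m/s. It is also weaker than (1) evaluated with the measured $S(k)$.

The exact inequality (15) does better, under one additional assumption. Suppose that for the optimal backflow the average of $S_y(k)$ with weight $e^{-\tau k^2}$ is at most 1, the ideal gas value. In a large box this gives

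$$w\le\frac{2}{3n(4\pi\tau)^{3/2}}.$$

For $\Delta=13.5$ K we have $\sqrt\tau=2.09$ Å and $w\le0.0752$. The left-hand side of (15) then exceeds $\Delta_0$, so $\Delta<13.5$ K.

The assumption is plausible, since the measured $S(k)$ is well below 1 in this range, but we have not verified it for $S_y$. This conditional bound lies below the Feynman value and above the bounds of Ref. [8].

## VII. Conclusion

We have proved that the mass of a tagged atom limits the critical velocity and the roton energy of any Bose liquid. The proof uses wave packets in the backflow coordinates, added in quadrature so that the interaction enters only through $m^*$. An entropy estimate then shows that these states cannot consist of phonons alone. The leading coefficient of the roton bound is within 5.2% of the best possible one.

The reduction of the roton energy found by Gov and Akkermans thus has an exact counterpart, in which $m^*/m$ takes the place of the factor two. It requires no postulated localized modes and no dipolar approximation. If $m^*$ diverges at fixed density, (2) forces the critical velocity to vanish. This gives a quantitative form to the idea that the roton is a precursor of the Bragg peak of the solid [18].

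The small parameter in (4) is $\Delta/m^*c^2$, the ratio that Ref. [4] identifies with the condensate fraction. We have not derived that identification, nor the branch at $4\Delta$ proposed there. Lower bounds on the spectrum are also outside this method. For helium itself, a calculation of $S_y(k)$ at small $k$ would turn (15) into an unconditional numerical bound.
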